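# Fourier inversion for generalized 1-motives

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $M=[\mathcal G\to G]$ be a generalized 1-motive over a field $k$ of characteristic zero, and let $M'=[\mathcal G'\to G']$ be its Cartier dual. Laumon defined a Fourier transformation from complexes of $\mathcal G$-equivariant $\mathcal O_G$-Modules to complexes of $\mathcal G'$-equivariant $\mathcal O_{G'}$-Modules. His main theorem ([La] (6.3.3)) says that this transformation is involutive, exchanges direct and inverse images, preserves coherence and commutes with duality.

We prove these four assertions for every $M$, with their exact twists and shifts. Let $p:G\to A$ be the abelian quotient of $G$ and $L$ its kernel. By Cartier duality, the ring of functions on $L$ is the group algebra of $\mathcal G'$. It follows that *pushing the Poincaré bundle forward along $p$ amounts to inducing along $\mathcal G'$*. This isomorphism of sheaves reduces the transform of the constant Module to the cohomology of the Poincaré bundle of $A$, and the result is the delta Module. Inversion follows formally, and duality is obtained by transforming the diagonal of $M\times M$. Abelian varieties, tori and vector groups are never treated separately.

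The article is arranged as follows. Section 1 recalls the definitions, and section 2 proves the rules for direct and inverse images. Section 3 contains the computation just described. The theorem is stated in full and deduced in section 4.

Besides the construction of $M'$ and of its Poincaré bundle, without which there is no statement, we use only classical facts on $\mathcal O$-Modules and the vanishing of the cohomology of a nontrivial element of $\mathrm{Pic}^0(A)$. Mukai's theorem is not assumed.

In [La], inversion and duality are checked on a list of special cases. The chief one is that of $\mathcal D$-Modules on an abelian variety, also due to Rothstein [Ro]. Laumon treats it with a spectral sequence for the cohomology of the universal vector extension, a vanishing theorem in de Rham cohomology and Kashiwara's theorem. None of these is needed here. Polishchuk [Po], extending [Po-Ro], proved the equivalence of categories in general, and even allowed torsion in $\mathcal G$ and disconnected $G$, which we do not. He develops a theory of kernel algebras, resting on duality for formal schemes. He then describes the two categories by such algebras on $A$ and on its dual, and matches the algebras under Mukai's equivalence. We compute the transform of a single object instead. The case $A=0$ has been extended to more general groups and bases by Arinkin and Mundinger [Ar-Mu].

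The reduction of inversion to the transform of $\mathcal O$ is Mukai's [Muk]. The use of Cartier duality to trade $L$ for $\mathcal G'$ is central in [Po]. For $\mathcal D$-Modules, our Proposition (3.2.1) is [La] (3.2.4), and a form of our Lemma (3.2.2) occurs in [Po-Ro] §2. In both places they are consequences of an inversion theorem. Here they are proved first, by a local argument.

## 1. Generalized 1-motives and Poincaré Modules: reminders.

**(1.1)** A *generalized 1-motive* is a homomorphism $M=[\mathcal G\xrightarrow{u}G]$. Here $G$ is a connected commutative algebraic $k$-group, of dimension $d_G$, and $\mathcal G$ is a formal group which *splits* as $\widehat{\mathbb G}_a^{d_{\mathcal G}}\times\mathbb Z^{r_{\mathcal G}}$ over a finite extension of $k$. A morphism $f$ is a compatible pair $(f_{\mathcal G},f_G)$. We write $G$ for $[0\to G]$. The zero section, sum, diagonal and inversion of any generalized 1-motive are denoted by $\epsilon$, $\mu$, $\Delta$ and $\langle-1\rangle$.

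A *Module* on $M$ is a quasi-coherent $\mathcal O_G$-Module, equivariant for the action of $\mathcal G$ by translations. We denote by $\mathsf D(M)$ the bounded derived category of Modules, which is the category $D^{\rm b}_{\rm qcoh}(M)$ of [La].

**(1.2)** The dual $M'=[\mathcal G'\xrightarrow{u'}G']$ comes with exact sequences
$$0\to L\to G\xrightarrow{p}A\to0,\qquad 0\to L'\to G'\xrightarrow{p'}A'\to0 .$$
The abelian varieties $A$ and $A'$ are dual, of dimension $g$. The affine groups $L$ and $L'$ are the Cartier duals of $\mathcal G'$ and $\mathcal G$. In other words, the group algebras (algebras of distributions) are
$$k[\mathcal G']=\mathcal O(L),\qquad k[\mathcal G]=\mathcal O(L').$$

Let $\mathcal P$ be the Poincaré bundle on $A'\times A$. The *Poincaré Module* $\mathcal Q=(p'\times p)^*\mathcal P$ is a Module on $M'\times M$. The following properties belong to its construction ([De] 10.2, [La] (5.2); see also [Ba-Be]).

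(a) $\mathcal Q$ is multiplicative in each variable, and in particular trivial on $0\times M$ and on $M'\times0$. It is also the Poincaré Module of $M'$, whose dual is $M$. The Poincaré Module of $M_1\times M_2$ is $\mathcal Q_1\boxtimes\mathcal Q_2$. The transpose $f'$ of $f:M_1\to M_2$ satisfies $(1\times f)^*\mathcal Q_2\cong(f'\times1)^*\mathcal Q_1$. The transpose of $\Delta$ is $\mu$.

(b) Being an inverse image by $1\times p$, the sheaf $\mathcal Q$ carries an action of $L$. The actions of $l\in L$ and $\chi\in\mathcal G'$ commute up to the factor $\chi(l)$. The same holds for $L'$ and $\mathcal G$.

Indeed, the restriction of $\mathcal P$ to $p'u'(\chi)\times A$ is by definition the line bundle deduced from the $L$-torsor $G$ by the character $\chi$, and $\chi$ acts on $\mathcal Q$ through the tautological trivialization of this bundle over $G$. A convention which replaces $\chi$ by $\chi^{-1}$ changes nothing below.

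**(1.3)** For an algebraic group $H$, put $\omega_H=\det\mathrm{Lie}(H)^\vee$. We have $\omega_A^{-1}=H^g(A,\mathcal O_A)=\det H^1(A,\mathcal O_A)=\omega_{A'}^{-1}$. Set
$$\lambda=\omega_A^{-1}[-g].$$
The projections of a product such as $M'\times M$ onto its first and second factors are denoted by $\mathrm{pr}'$ and $\mathrm{pr}$.

**LEMMA (1.3.1)** (Mumford). — *We have $R\mathrm{pr}'_*\mathcal P\cong\epsilon_*k\otimes\lambda$ on $A'$.*

*Proof:* We recall the argument of [Mum] §13. A nontrivial element of $\mathrm{Pic}^0(A)$ has no cohomology ([Mum] §8), so $R\mathrm{pr}'_*\mathcal P$ is supported at the origin. Let $(B,\mathfrak m)$ be the local ring there. Over $B$, our complex is represented by a complex $C$ of finite free modules in degrees $[0,g]$, compatible with base change.

The dual complex lies in degrees $[-g,0]$ and has cohomology of finite length. Since $B$ has depth $g$, it is a resolution of a module $H$. For every ideal $I$,
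$$\mathrm{Hom}_B(H,B/I)=H^0(A_{B/I},\mathcal P).$$
Taking $I=\mathfrak m$ shows that $H\cong B/J$ for some $J\subset\mathfrak m$. Taking $I=J$ gives a section of $\mathcal P$ on $A_{B/J}$ which is nonzero on the closed fibre, hence a trivialization. So $J=\mathfrak m$, by the universal property of $A'$.

Thus $C\cong R\mathrm{Hom}_B(k,B)$ is a line placed in degree $g$. By base change, this line is $H^g(A,\mathcal O_A)$. ∎

## 2. Operations on Modules.

**(2.1)** Let $\rho$ be the functor which forgets the action of $\mathcal G$, and $\mathrm{Ind}$ its left adjoint. All the constructions of this section commute with finite extensions of $k$. To check that a given arrow is an isomorphism, we may therefore suppose that the formal groups are split. Then
$$k[\mathcal G]=k[t_1,\dots,t_d,t_{d+1}^{\pm1},\dots,t_n^{\pm1}],$$
and a Module is a quasi-coherent sheaf with commuting operators $t_i$. The first $d$ of them satisfy the Leibniz rule along invariant vector fields. The others are invertible and lie over translations.

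We have $\mathrm{Ind}\,F=\bigoplus_m t^m\otimes F$, with $m\in\mathbb N^d\times\mathbb Z^{n-d}$. The $t_i$ act by multiplication, and a function acts by being moved across $t^m$. The degree in $t_1,\dots,t_d$ defines a filtration by $\mathcal O_G$-submodules, and
$$\mathrm{gr}\,\mathrm{Ind}\,F=\bigoplus_mF_m,\tag{2.1.1}$$
where $F_m$ is the translate of $F$ by $u(m_{d+1},\dots,m_n)$.

In particular, $\mathrm{Ind}$ is exact and preserves flatness over $\mathcal O_G$. Hence $\rho$ preserves injectives and, $G$ being smooth and quasi-projective, every Module has a finite flat resolution. From now on $f^*$ and $\otimes$ denote derived functors. They commute with $\rho$.

For a Module $N$, let $\mathcal G$ act diagonally on $k[\mathcal G]\otimes_kN$. The map $\sigma\mapsto1\otimes\sigma$ induces the usual *tensor identity*
$$\mathrm{Ind}\,\rho N\xrightarrow{\ \sim\ }k[\mathcal G]\otimes_kN.\tag{2.1.2}$$
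Indeed, the associated graded map is the sum of the isomorphisms $N_m\cong N$ given by the action. This also applies to an equivariant sheaf defined only on a $\mathcal G$-stable open subset.

**(2.2)** Call a morphism *geometric* if it is the identity on formal groups. Any $f:M_1\to M_2$ factors as
$$M_1\xrightarrow{s}[\mathcal G_1\to G_2]\xrightarrow{a}[\mathcal G_1\times\mathcal G_2\to G_2]\xrightarrow{b}M_2,$$
where $s$ is geometric, $a$ is the graph of $f_{\mathcal G}$ and $b$ is the projection. In the third term, $\mathcal G_1\times0$ maps to zero. We put $f_+=b_+a_+s_+$, where:

- $s_+=Rf_{G*}$. This functor is right adjoint to $s^*$, and it commutes with $\rho$ because $\rho$ preserves injectives.
- $a_+$ is induction for the factor $0\times\mathcal G_2$, which is complementary to the graph. It is exact and left adjoint to $a^*$.
- $b_+=k\otimes^L_{k[\mathcal G_1]}(\cdot)$ is left adjoint to $b^*$. It is computed by a finite resolution $W_\bullet$ of $k$ by finitely generated projective $k[\mathcal G_1]$-modules.

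Thus $f_+$ is left adjoint to $f^*$ when $f_G$ is the identity, and $f_+=(f^{-1})^*$ when $f$ is an isomorphism.

**PROPOSITION (2.2.1).** — *There are isomorphisms of functors:*

(i) *$(h\circ f)_+\cong h_+f_+$ for composable $f$ and $h$ (transitivity);*

(ii) *$f_+(K\otimes f^*N)\cong f_+K\otimes N$ (projection formula);*

(iii) *$(1\times h)^*(f\times1)_+\cong(f\times1)_+(1\times h)^*$ for arbitrary $f$ and $h$ (base change).*

We first treat the functors $a_+$ and $b_+$.

**LEMMA (2.2.2).** — *Each of $a_+$ and $b_+$ commutes with tensor product by a complex on its target, with direct and inverse images by geometric morphisms, and with inverse images by morphisms $1\times h$.*

It is understood that the same change of formal groups is made before and after the operation.

*Proof:* Let $T$ be one of these operations, underived; for the tensor product, take the fixed factor to be flat. Call a Module *adapted* if it is flat or, when $T$ is a direct image, if it is $T$-acyclic. It suffices to show that $a_+$ and $b_+$ preserve complexes of adapted Modules and commute with $T$ on them.

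For $b_+=W_\bullet\otimes_{k[\mathcal G_1]}(\cdot)$, this holds because $T$ is $k[\mathcal G_1]$-linear and each $W_i$ is a direct summand of a finite free module.

For $a_+$, let $K$ be adapted. The graded pieces (2.1.1) of $a_+K$ are adapted, and $T$ and its derived functors commute with filtered colimits. So $a_+K$ is adapted, and $Ta_+K$ is filtered with graded object $\bigoplus T(K_m)$. The inclusion $K\subset a_+K$ gives by adjunction a filtered map $a_+TK\to Ta_+K$. Its associated graded map is the sum of the isomorphisms $(TK)_m\cong T(K_m)$. ∎

*Proof of the proposition:* It suffices to prove (ii) and (iii) for $s$, $a$ and $b$ separately. For $a$ and $b$ they are contained in the lemma. For $s$, adjunction supplies the arrows. After applying $\rho$, they become the projection formula and the Tor-independent base change isomorphism for quasi-coherent complexes on noetherian schemes ([Li] (3.9.4), (3.10.3)). A square of products over a field is always Tor-independent.

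For (i), use the lemma to move the geometric factor of $h_+$ past the factors $b_+a_+$ of $f_+$. Then compose the two right adjoints, and compose the left adjoints. ∎

The three rules give, as usual, the Künneth formula
$$(f\times h)_+(K\boxtimes N)\cong f_+K\boxtimes h_+N.\tag{2.2.3}$$

**(2.3)** A Module is *coherent* if it is a quotient of $\mathrm{Ind}\,F$ with $F$ coherent on $G$. Let $\mathsf D_{\rm coh}(M)\subset\mathsf D(M)$ consist of the complexes with coherent cohomology. Part (i) below is due to Thomason ([La] (6.2.3)); we prove it by the standard argument on leading terms.

**LEMMA (2.3.1).** — (i) *Coherent Modules are noetherian. In particular, their sub-Modules are coherent.*

(ii) *$\mathsf D_{\rm coh}(M)$ is generated, under shifts, cones and direct summands, by the Modules $\mathrm{Ind}\,p^*E$, where $E$ is a vector bundle on $A$.*

*Proof:* (i) We may suppose that $\mathcal G$ is split and that the Module is $\mathrm{Ind}\,F$. Put $I=\bigoplus_{m\in\mathbb N^n}t^m\otimes F$ and order the monomials lexicographically. For a sub-Module $N$, the leading terms of the sections of $N\cap I$ span a quasi-coherent submodule of the noetherian $\mathcal O_G[t_1,\dots,t_n]$-module $F[t_1,\dots,t_n]$.

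If $N\subset N'$ have the same leading terms, then $N\cap I=N'\cap I$, because the monomials are well ordered. Hence $N=N'$, since $\mathrm{Ind}\,F$ is the increasing union of the $(t_{d+1}\cdots t_n)^{-j}I$. So every increasing chain of sub-Modules is stationary.

(ii) Let $K$ be a Module, and let $W_\bullet$ be a finite projective resolution of $k$ over $k[\mathcal G]$. By (2.1.2), $W_\bullet\otimes_kK$ resolves $K$ by direct summands of induced Modules. Moreover, $\mathrm{Ext}^i(\mathrm{Ind}\,F,N)=\mathrm{Ext}^i(F,\rho N)$ vanishes for $i>d_G$. The category of Modules therefore has finite homological dimension.

Since $p$ is affine and $A$ is projective, every coherent sheaf on $G$ is a quotient of some $p^*E$. By (i), a coherent Module $K$ has a left resolution by Modules $\mathrm{Ind}\,p^*E$. By the finiteness just proved, $K$ is a direct summand in $\mathsf D(M)$ of a sufficiently long stupid truncation of this resolution. ∎

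**(2.4)** The *regular bi-Module* is the Module $\Delta_+\mathcal O$ on $M\times M$. It is obtained from $\Delta_{G*}\mathcal O_G$ by induction for $0\times\mathcal G$. When $M=[\widehat G\to G]$, it is $\mathcal D_G$.

For a coherent Module $K$ and a Module $B$ on $M\times M$, let $\underline{\mathrm{Hom}}(K,B)$ be the sheaf of homomorphisms for the first structure of $B$, made into a Module by the second. This functor of $B$ is right adjoint to the exact functor $K\boxtimes(\cdot)$. For $K\in\mathsf D_{\rm coh}(M)$, the complex $K^\vee=R\underline{\mathrm{Hom}}(K,\Delta_+\mathcal O)$ thus satisfies
$$\mathrm{Hom}(N,K^\vee)=\mathrm{Hom}(K\boxtimes N,\Delta_+\mathcal O)\qquad(N\in\mathsf D(M)).\tag{2.4.1}$$

Let $q_1,q_2$ be the projections of $M\times M$, or of $G\times G$. If $F$ is a vector bundle on $G$, with dual bundle $F^*$, then (2.2.2) gives
$$(\mathrm{Ind}\,F)^\vee=Rq_{2*}(q_1^*F^*\otimes\Delta_+\mathcal O)=\mathrm{Ind}(F^*).$$
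So $K\mapsto K^\vee$ preserves $\mathsf D_{\rm coh}(M)$, by (2.3.1).

## 3. The transform of the constant Module.

**(3.1)** We leave the normalizing twists until (4.2) and define $\Phi_M:\mathsf D(M)\to\mathsf D(M')$ by
$$\Phi_M(K)=\mathrm{pr}'_+(\mathcal Q\otimes\mathrm{pr}^*K).$$
The same formula attaches a functor to any complex on a product of two generalized 1-motives. This complex is called the *kernel* of the functor.

**PROPOSITION (3.1.1).** — *For every $f:M_1\to M_2$, we have $\Phi_{M_2}\circ f_+\cong f'^*\circ\Phi_{M_1}$.*

*Proof:* By (2.2.1), the left side has kernel $(1\times f)^*\mathcal Q_2$ and the right side has kernel $(f'\times1)^*\mathcal Q_1$. These are isomorphic by (1.2)(a). ∎

**(3.2)** Put $\overline M=[\mathcal G\to A]$. Its dual is $G'$, and its Poincaré Module is $\overline{\mathcal Q}=(p'\times1)^*\mathcal P$. The transpose of $p:M\to\overline M$ is the canonical morphism $j:G'\to M'$, and $j_+$ is induction for $\mathcal G'$. For this pair of morphisms, (3.1.1) remains true with direct and inverse images interchanged.

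**PROPOSITION (3.2.1).** — *We have $\Phi_M\circ p^*\cong j_+\circ\Phi_{\overline M}$.*

By transitivity and the projection formula, the two sides have kernels $(1\times p)_+\mathcal Q$ and $(j\times1)_+\overline{\mathcal Q}$. The proposition therefore comes down to the following lemma.

**LEMMA (3.2.2).** — *On $M'\times\overline M$ there is a canonical isomorphism of Modules*
$$(j\times1)_+\overline{\mathcal Q}\xrightarrow{\ \sim\ }(1\times p)_+\mathcal Q .$$

*Proof:* Since $p$ is affine, the target is the sheaf $(1\times p)_*\mathcal Q$. As a $\mathcal G$-equivariant sheaf, $\mathcal Q$ is $(1\times p)^*\overline{\mathcal Q}$. This gives a $\mathcal G$-equivariant map $\overline{\mathcal Q}\to(1\times p)_*\mathcal Q$, and the universal property of induction extends it to the arrow of the statement.

To see that this arrow is bijective, we may forget $\mathcal G$ and extend $k$ so that $L$ is a product of copies of $\mathbb G_a$ and $\mathbb G_m$. Then $A$ is covered by open sets $U$ over which $p$ has a section $e$, and we work on $G'\times U$.

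The section identifies $p^{-1}(U)$ with $L\times U$, so that
$$(1\times p)_*\mathcal Q=\mathcal O(L)\otimes_k\overline{\mathcal Q}=k[\mathcal G']\otimes_k\overline{\mathcal Q}.$$
It also gives $\overline{\mathcal Q}=(1\times e)^*\mathcal Q$ an action of $\mathcal G'$. By (1.2)(b), a point $\chi$ of $\mathcal G'$ acts on the tensor product through this action on the second factor, and through multiplication by the function $\chi$ on the first. This is the diagonal action. Our arrow extends $\sigma\mapsto1\otimes\sigma$, so it is the tensor identity (2.1.2). ∎

**COROLLARY (3.2.3).** — *$\Phi_M$ maps $\mathsf D_{\rm coh}(M)$ into $\mathsf D_{\rm coh}(M')$.*

*Proof:* Let $E$ be a vector bundle on $A$. Apply (2.2.2), then (3.2.1), then (3.1.1) for the morphism $A\to\overline M$, whose transpose is $p'$:
$$\Phi_M(\mathrm{Ind}\,p^*E)\cong\Phi_M(p^*\mathrm{Ind}\,E)\cong j_+\Phi_{\overline M}(\mathrm{Ind}\,E)\cong j_+p'^*\Phi_A(E).$$
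The last complex is coherent because $A$ is proper. We conclude by (2.3.1). ∎

**(3.3)** We can now compute the transform of $\mathcal O$.

**THEOREM (3.3.1).** — *We have $\Phi_M(\mathcal O)\cong\epsilon_+k\otimes\lambda$ in $\mathsf D(M')$.*

*Proof:* By (3.2.1) and transitivity, it suffices to prove this for $\overline M$. By definition,
$$\Phi_{\overline M}(\mathcal O)=k\otimes^L_{k[\mathcal G]}R\mathrm{pr}'_*\overline{\mathcal Q},$$
where $\mathrm{pr}':G'\times A\to G'$. Lemma (1.3.1) and flat base change along $p'$ give
$$R\mathrm{pr}'_*\overline{\mathcal Q}\cong\mathcal O_{L'}\otimes\lambda .$$

It remains to find the action of $\mathcal G$ on the only cohomology sheaf of this complex. Since $R^g\mathrm{pr}'_*$ commutes with base change, we may first restrict $\overline{\mathcal Q}$ to $L'\times A$. By (1.2), this restriction is $\mathcal O_{L'}\boxtimes\mathcal O_A$, where $x\in\mathcal G$ acts on the first factor through multiplication by the function $x$, and on the second through translation. Translations act trivially on the line $H^g(A,\mathcal O_A)$, since $A$ has no nontrivial character.

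So $k[\mathcal G]=\mathcal O(L')$ acts on $\mathcal O_{L'}$ by multiplication. This module is free of rank one, and $k\otimes^L_{k[\mathcal G]}\mathcal O_{L'}=\epsilon_*k$. ∎

## 4. Inversion and duality.

**(4.1)** Let $\nabla:M\to M\times M$ be the antidiagonal $x\mapsto(x,-x)$. The automorphism $(x,y)\mapsto(x,x+y)$ turns $\mu$ into $q_2$ and $\nabla$ into $1\times\epsilon$. Base change therefore gives
$$\mu^*\epsilon_+k\cong\nabla_+\mathcal O.\tag{4.1.1}$$

**THEOREM (4.1.2).** — *We have $\Phi_{M'}\circ\Phi_M\cong\langle-1\rangle^*(\cdot)\otimes\lambda$. The functors $\Phi_M$ and $\Phi_{M'}$ are equivalences.*

*Proof:* Let $r:M'\times M\times M\to M\times M$ be the projection. By (2.2.1), the composite has kernel
$$r_+\bigl((1\times q_1)^*\mathcal Q\otimes(1\times q_2)^*\mathcal Q\bigr).$$
By the multiplicativity of $\mathcal Q$, base change, (3.3.1) for $M'$ and (4.1.1), this kernel is
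$$r_+(1\times\mu)^*\mathcal Q\cong\mu^*\Phi_{M'}(\mathcal O)\cong\mu^*\epsilon_+k\otimes\lambda\cong\nabla_+\mathcal O\otimes\lambda .$$
Finally,
$$q_{1+}(\nabla_+\mathcal O\otimes q_2^*K)\cong(q_1\nabla)_+(q_2\nabla)^*K=\langle-1\rangle^*K.$$
The same holds with $M$ and $M'$ exchanged, so both functors are equivalences. ∎

**COROLLARY (4.1.3).** — *Functorially in $K\in\mathsf D_{\rm coh}(M)$, we have*
$$\Phi_M(K^\vee)\cong\langle-1\rangle^*(\Phi_MK)^\vee\otimes\lambda .$$

*Proof:* Write $\Phi=\Phi_M$. By (2.2.3), the equivalence $\Phi_{M\times M}$ sends $K\boxtimes N$ to $\Phi K\boxtimes\Phi N$. By (3.1.1), (3.3.1) and (4.1.1), it sends $\Delta_+\mathcal O$ to $\mu^*\Phi(\mathcal O)\cong\nabla_+\mathcal O\otimes\lambda$. Since $\Phi K$ is coherent, we may use (2.4.1) on both $M$ and $M'$:
$$\begin{aligned}
\mathrm{Hom}(\Phi N,\Phi(K^\vee))&=\mathrm{Hom}(K\boxtimes N,\Delta_+\mathcal O)\\
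&=\mathrm{Hom}(\Phi K\boxtimes\Phi N,\nabla_+\mathcal O\otimes\lambda)\\
&=\mathrm{Hom}(\Phi N,\langle-1\rangle^*(\Phi K)^\vee\otimes\lambda).
\end{aligned}$$
These identifications are functorial in $K$ and $N$. As $\Phi$ is an equivalence, Yoneda's lemma applies. ∎

**(4.2)** It remains to restore the normalizations of [La]. Put
$$\omega_{\mathcal G}=\det\mathrm{Lie}(L')=\omega_{L'}^{-1},\qquad\omega_M=\omega_G\otimes\omega_{\mathcal G}^{-1}=\omega_A\otimes\omega_L\otimes\omega_{L'}=\omega_{M'}.$$
The operations of [La] (6.1) and (6.2) are
$$\begin{aligned}
f_*K&=f_+K\otimes\omega_{\mathcal G_1}\otimes\omega_{\mathcal G_2}^{-1},\\
f^!K&=f^*K\otimes\omega_{M_1}\otimes\omega_{M_2}^{-1}[d_{G_1}-d_{G_2}],\\
K\otimes^!N&=K\otimes N\otimes\omega_M^{-1}[-d_G],\\
DK&=K^\vee\otimes\omega_{\mathcal G}^{-1}\otimes\omega_M[d_G].
\end{aligned}$$
In the definition of $f_*$ given there, induction and coinvariants are applied to the connected and étale parts in turn. By uniqueness of left adjoints, their composite is our $b_+a_+$, with the twist shown.

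Laumon's transformation is $\mathcal F_M(K)=\mathrm{pr}'_*(\mathcal Q\otimes^!\mathrm{pr}^!K)$.

**THEOREM (4.2.1)** (Laumon). — (i) *The functors $\mathcal F_M$ and $\mathcal F_{M'}$ are equivalences of triangulated categories, and*
$$\mathcal F_{M'}\circ\mathcal F_M\cong\langle-1\rangle^!(\cdot)\otimes\omega_M^{-2}\otimes\omega_{M'}^{-1}[-2d_G+d_{\mathcal G'}+r_{\mathcal G'}-d_{G'}].$$

(ii) *For every $f:M_1\to M_2$,*
$$\mathcal F_{M_2}f_*(\cdot)\otimes\omega_{M_2'}\otimes\omega_{M_2}[d_{G_2'}+d_{G_2}]\cong f'^!\mathcal F_{M_1}(\cdot)\otimes\omega_{M_1'}\otimes\omega_{M_1}[d_{G_1'}+d_{G_1}].$$

(iii) *$\mathcal F_M$ maps $\mathsf D_{\rm coh}(M)$ into $\mathsf D_{\rm coh}(M')$.*

(iv) *If $D'$ denotes the duality of $M'$, then on $\mathsf D_{\rm coh}(M)$,*
$$D'\circ\mathcal F_M\cong\langle-1\rangle^!\mathcal F_MD(\cdot)\otimes\omega_M^{3}[d_G-d_{\mathcal G}-r_{\mathcal G}+2d_{G'}].$$

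*Proof:* Put $c_M=\omega_{\mathcal G}\otimes\omega_M^{-1}[-d_G]$. The formulas above give
$$\mathcal F_M=\Phi_M\otimes c_M,\qquad D=(\cdot)^\vee\otimes c_M^{-1},\qquad\langle-1\rangle^!=\langle-1\rangle^*.$$
Thus (iii) is (3.2.3), and (ii) is (3.1.1) tensored with $\omega_{\mathcal G_1}\otimes\omega_{M_2'}[d_{G_2'}]$.

Next, put
$$\kappa=\lambda\otimes c_M\otimes c_{M'}=\omega_M^{-3}[-g-d_G-d_{G'}].$$
Then (4.1.2) and (4.1.3) read
$$\mathcal F_{M'}\mathcal F_M\cong\langle-1\rangle^*(\cdot)\otimes\kappa,\qquad D'\mathcal F_M\cong\langle-1\rangle^*\mathcal F_MD(\cdot)\otimes\kappa^{-1}.$$
These are (i) and (iv), because $g=d_G-d_{\mathcal G'}-r_{\mathcal G'}=d_{G'}-d_{\mathcal G}-r_{\mathcal G}$. ∎

**REMARK (4.2.2).** — For $M=[\widehat A\to A]$, the dual is the universal vector extension $p':A^\natural\to A'$, and (i) is the Laumon–Rothstein equivalence. In [La] (3.2.1) this case is also stated for an abelian scheme over a locally noetherian $\mathbb Q$-scheme $S$. The computations of section 3 apply there too, since (1.3.1) holds over $S$ in the form $R\mathrm{pr}'_*\mathcal P\cong\epsilon_*\omega_{A/S}^{-1}[-g]$ ([Muk2] §1).

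Indeed, $p'$ has local sections, so the proof of (3.2.2) gives $(p'\times1)_*\mathcal Q\cong\mathcal D_{A/S}\otimes_{\mathcal O_A}\mathcal P$. Hence
$$R\mathrm{pr}_*\mathcal Q\cong\mathcal D_{A/S}\otimes_{\mathcal O_A}\epsilon_*\omega_{A/S}^{-1}[-g],$$
which is the delta $\mathcal D_{A/S}$-Module placed in degree $g$. In the other direction, the relative de Rham complex, in degrees $[-g,0]$, is the Koszul complex computing $\omega_{A/S}\otimes^L_{\mathrm{Sym}\,\mathrm{Lie}(A)}(\cdot)$. The proof of (3.3.1) therefore gives
$$R\mathrm{pr}'_*\mathrm{DR}(\mathcal Q)\cong\epsilon_*\mathcal O_S[-g].$$
The computation in (4.1.2), with the usual base change and projection formulas for relative $\mathcal D$-Modules in place of (2.2.1), then identifies both composite functors with $\langle-1\rangle^*[-g]$.
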